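\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\tp}{\tilde\phi}
\newcommand{\jx}{\langle x\rangle}
\begin{document}

\begin{frontmatter}

\title{Long-time dynamical stabilization of two-dimensional trapless Bose-Einstein condensates by rapidly modulated interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a rapid periodic modulation of the interactions holds a two-dimensional trapless condensate against both collapse and spreading. The model is the full, non-averaged, radial Gross-Pitaevskii equation with two-body, quantum-fluctuation and three-body terms. All three may be modulated at a large frequency $\Omega$, and their mean values lie within $O(\Omega^{-2})$ of those of the Townes soliton. We show that an explicit effective potential governs the width of the condensate. Every well of this potential confines the condensate for a time $e^{c\sqrt\Omega}$ in the cubic and cubic-quintic models, and for a time $\Omega^5$ when the non-smooth quantum-fluctuation term is present. A width that is not a critical point is abandoned within a time $O(\Omega)$. A well exists even if all three mean interactions are attractive, in which case the same initial state collapses within a time $O(\Omega)$ without the modulation.
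\end{abstract}

\begin{keyword}
Bose-Einstein condensate \sep Gross-Pitaevskii equation \sep quantum fluctuation \sep nonlinearity management \sep Townes soliton
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec1}

In two dimensions (2D), the kinetic energy and the two-body interaction energy of a Bose-Einstein condensate scale in the same way with its size. They balance at a single strength of attraction, and the resulting Townes soliton is unstable. A condensate without a trap therefore needs a further mechanism to keep a finite width.

Sabari, Porsezian and Muruganandam \cite{SPM} studied two such mechanisms in a Gross-Pitaevskii (GP) equation with cubic, quartic and quintic terms. One is a constant repulsion due to quantum fluctuations or three-body collisions. The other is a rapid periodic modulation of the three couplings. From a Gaussian ansatz they obtained an effective potential for the width, read its minima as stable states, and supported this with simulations. The first mechanism is now well understood mathematically, since the energy is conserved \cite{CS,AS,LRN}. For one repulsive power, the mass of the ground state has recently been shown to increase along the whole branch \cite{Ricaud,Around}.

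Much less is known about the second mechanism, which was proposed for the cubic equation in \cite{TM,SU,ACKM}. The formally averaged equation was derived in \cite{ZP}, and its solutions were shown not to blow up in \cite{KPS}. For the modulated equation itself, Cazenave and Scialom \cite{CaSc} proved convergence, at high frequency, to the equation with the mean coupling. That limit does not retain the stabilizing force. Blow-up can occur in spite of the modulation \cite{KP,LNZ}. Itin, Watanabe and Morishita \cite{Itin} found numerically that the stabilized state leaks atoms slowly and lacks the parabolic phase assumed in variational treatments. They posed the rigorous averaging of the GP equation as an open problem. A recent study of the two-component system \cite{AYO} likewise describes the rigorous treatment of the non-averaged dynamics as open.

In the present paper we prove dynamical stabilization for the radial model of \cite{SPM} near the Townes threshold. We use no ansatz, and we allow $H^2$ perturbations of the initial state. To our knowledge, this is the first proof that the modulation bounds the width from both sides for times far beyond the collapse time, even for the cubic equation.

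Several known ideas enter the proof. The coercivity near the soliton is due to Weinstein \cite{W85}, and the phase transformation is that of \cite{ZP}. We split waves into incoming and outgoing parts as in \cite{Enss,Tao}. We obtain analyticity in time by slaving high modes to low ones \cite{HR} and by treating a time shift as a parameter \cite{Ang}. Exponentially accurate averaging goes back to Neishtadt \cite{Nei}, and was extended to Hamiltonian evolution equations with analytic data in \cite{MS}. Our almost conserved energy is built from finite differences, in the spirit of Gelfreich and Vieiro \cite{GV}. The main new step is to write a solution of finite smoothness as an analytic part plus a remainder whose total effect on this energy does not grow with time.

In Sec.~\ref{sec2} we introduce the model and the effective potential, state the theorems and apply them. Sec.~\ref{sec3} contains the proofs, and Sec.~\ref{sec4} the conclusion.

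\section{The model and effective potential}
\label{sec2}

In the dimensionless variables of \cite{SPM}, the trapless condensate obeys
\begin{equation}
i\partial_t\phi=-\tfrac12\Delta\phi+\big[g(t)|\phi|^2+q(t)|\phi|^3+\chi(t)|\phi|^4\big]\phi,
\qquad \|\phi\|_2=1,
\label{GP}
\end{equation}
where $\phi$ is a radial function of $x\in\mathbb R^2$. The Townes profile $Q$ and the critical coupling $g_c\approx5.85$ are determined by
\[
-\tfrac12\Delta Q+\tfrac12Q=g_cQ^3,\qquad Q>0\ \text{radial},\qquad \|Q\|_2=1 .
\]
Let $Q_R(x)=R^{-1}Q(x/R)$. The critical energy
\[
E(u)=\tfrac12\|\nabla u\|_2^2-\tfrac12g_c\|u\|_4^4
\]
is nonnegative for $\|u\|_2=1$ and vanishes at every $e^{i\gamma}Q_R$ \cite{W83}.

Let $a$ be real, bounded, measurable, nonzero and $2\pi$-periodic with mean zero. Let $A$ be its primitive with mean zero, and $\overline{A^2}$ the mean of $A^2$. We choose the origin of time so that $A(0)=0$. For a sinusoidal drive, $a=\cos$, $A=\sin$ and $\overline{A^2}=1/2$. The couplings are
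\begin{equation}
\begin{gathered}
g(t)=-g_c+\Omega^{-2}\bar g+g_1a(\Omega t),\\
q(t)=\Omega^{-2}\bar q+q_1a(\Omega t),\qquad
\chi(t)=\Omega^{-2}\bar\chi+\chi_1a(\Omega t),
\end{gathered}
\label{coup}
\end{equation}
where $\bar g,\bar q,\bar\chi,g_1,q_1,\chi_1$ are arbitrary fixed real numbers. In this scaling the constant and the oscillating parts of all three interactions compete at the same order. Put
\[
f_0(n)=\bar gn+\bar qn^{3/2}+\bar\chi n^2,\qquad
f_1(n)=g_1n+q_1n^{3/2}+\chi_1n^2,
\]
and $F_j(n)=\int_0^nf_j$. The effective potential is
\begin{equation}
U(R)=\int F_0(Q_R^2)\,dx+\frac{\overline{A^2}}2\int Q_R^2\,|\nabla f_1(Q_R^2)|^2dx .
\label{U}
\end{equation}
With $I_p=\int Q^p$ and $J_p=\int Q^p|\nabla Q|^2$, it reads
\begin{align}
U(R)={}&\frac{\bar gI_4}{2R^2}+\frac{2\bar qI_5}{5R^3}+\frac{\bar\chi I_6}{3R^4}
+\frac{\overline{A^2}}2\bigg[\frac{4g_1^2J_4}{R^6}+\frac{12g_1q_1J_5}{R^7}\notag\\
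&+\frac{(9q_1^2+16g_1\chi_1)J_6}{R^8}+\frac{24q_1\chi_1J_7}{R^9}+\frac{16\chi_1^2J_8}{R^{10}}\bigg].
\label{U2}
\end{align}
The function $\Omega^{-2}U$ contains the same powers of $R$ as the Gaussian potential of \cite{SPM}, with different coefficients. In the cubic case it is the averaged Hamiltonian of \cite{ZP,KPS} evaluated at $Q_R$.

Given $R_0>0$ and $c>0$, we consider radial initial states with
\begin{equation}
\|\phi(0)\|_2=1,\quad
\|\phi(0)-Q_{R_0}\|_{H^1}\le\frac c\Omega,\quad
\|\phi(0)-Q_{R_0}\|_{H^2}\le\frac c{\sqrt\Omega},
\label{init}
\end{equation}
and we set
\[
T_\Omega=e^{c\sqrt\Omega}\quad\text{if }\bar q=q_1=0,\qquad
T_\Omega=\Omega^5\quad\text{otherwise}.
\]

\begin{theorem}[Stabilization]\label{T1}
Let $0<R_-<R_0<R_+$ and $U(R_0)<\min\{U(R_-),U(R_+)\}$. There are $c,C,\Omega_0>0$ such that, for $\Omega\ge\Omega_0$, every solution of \eqref{GP}, \eqref{coup}, \eqref{init} exists on $[0,T_\Omega]$ and satisfies
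\[
\inf_{\gamma\in\mathbb R,\ R_-\le R\le R_+}\|\phi(t)-e^{i\gamma}Q_R\|_{H^1}\le\frac C\Omega,
\qquad 0\le t\le T_\Omega .
\]
\end{theorem}

At a strict local minimum of $U$, the interval $[R_-,R_+]$ may be taken arbitrarily short. The next result shows that this is possible only at critical points of $U$.

\begin{theorem}[Escape]\label{T2}
Let $U'(R_0)\ne0$. There are $\delta,c,C,\Omega_0>0$ such that, for $\Omega\ge\Omega_0$, every solution of \eqref{GP}, \eqref{coup}, \eqref{init} is, at some time $0<t\le C\Omega$, within $C/\Omega$ in $H^1$ of a soliton $e^{i\gamma}Q_R$ with $\delta\le|R-R_0|\le2\delta$.
\end{theorem}

\subsection{Effect of the modulation of the scattering length}

Take $q=\chi=0$ and $g=g_0+g_1\cos\Omega t$, with $g_1\neq0$ and $\bar g=\Omega^2(g_0+g_c)<0$. Since $I_4=1/g_c$, the only critical point of \eqref{U2} is the minimum at
\begin{equation}
R_*^4=\frac{6g_cJ_4\,g_1^2}{|g_0+g_c|\,\Omega^2}.
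\label{Rstar}
\end{equation}
The cubic equation is scale invariant, so any frequency can be rescaled to $|g_0+g_c|^{-1/2}$. Theorem~\ref{T1} thus applies at \emph{every} frequency once $g_0$ is below $-g_c$ and close enough to it. The width then stays within any prescribed fraction of $R_*$ for at least $\exp(c|g_0+g_c|^{-1/4})$ periods of the drive. The coupling $g(t)$ need not change sign. The Gaussian potential of \cite{SU,SPM} has no minimum in this range, since it requires $g_0<-2\pi$.

\subsection{Interplay with quantum fluctuations and three-body interaction}

Suppose that $\bar g<0$ and $(g_1,q_1,\chi_1)\ne0$. By \eqref{U}, the bracket in \eqref{U2} is a nonzero polynomial in $1/R$ which is nonnegative for $R>0$. Hence $U\to+\infty$ as $R\to0$, while $U\to0$ from below as $R\to\infty$. Theorem~\ref{T1} applies to every $R_0$ with $U(R_0)<0$, whatever the signs of $\bar q$ and $\bar\chi$. It is enough to modulate any one of the three couplings.

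If $\bar q,\bar\chi\le0$, the confinement is due to the modulation alone. Indeed, for $g_1=q_1=\chi_1=0$ and $\phi(0)=Q_{R_0}$, the virial identity gives
\[
\frac{d^2}{dt^2}\int|x|^2|\phi|^2\le4\Omega^{-2}\int F_0(Q_{R_0}^2)<0,
\]
and the solution blows up within a time $O(\Omega)$ \cite{Glassey}. Table~\ref{tab} collects the main cases.

\begin{table}[ht]
\caption{Behaviour for large $\Omega$. In cases 2 to 4, $U(R_0)<0$. In cases 3 to 5, at least one of $g_1,q_1,\chi_1$ is nonzero.}
\label{tab}
\centering\small
\begin{tabular}{c|l|l|l}
\hline\hline
case & mean couplings & modulation & outcome\\
\hline
1 & $\bar g<0$; $\bar q,\bar\chi\le0$ & none & $Q_{R_0}$ collapses\\
2 & $\bar g<0$; $\bar\chi>0$ or $\bar\chi=0<\bar q$ & none & confined (static)\\
3 & $\bar g<0$; $\bar q=0$; any $\bar\chi$ & $q_1=0$ & confined up to $e^{c\sqrt\Omega}$\\
4 & $\bar g<0$; any $\bar q,\bar\chi$ & any & confined up to $\Omega^5$\\
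5 & $\bar g,\bar q,\bar\chi\ge0$ & $g_1,q_1,\chi_1\ge0$ & no width is held\\
\hline\hline
\end{tabular}
\end{table}

\section{Analytical Results}
\label{sec3}

We write
\[
\ep=1/\Omega,\quad h=2\pi\ep,\quad \kappa=c\sqrt\ep,\quad
\cL=i\partial_t+\tfrac12\Delta,\quad S(t)=e^{it\Delta/2},
\]
$\langle u,v\rangle=\operatorname{Re}\int u\bar v$ and $\jx=(1+|x|^2)^{1/2}$. Widths range over a fixed compact interval $\cJ\subset(0,\infty)$ containing $R_0$. Constants $C$ are independent of $c\le1$, of $\ep$, of time and of the solution. The parameter $\ep$ is always chosen last and small. In particular,
\begin{equation}
\ep\le\kappa,\qquad \sqrt\ep\,\log T_\Omega\le c .
\label{logT}
\end{equation}

We identify $\mathbb C$ with $\mathbb R^2$. Then \eqref{GP} is $\cL\phi=N(t,\phi)$, where
\[
N=\tfrac12\nabla_uP,\qquad P(t,u)=\tfrac12g|u|^4+\tfrac25q|u|^5+\tfrac13\chi|u|^6 .
\]
Both functions have period $h$ in $t$, and we often omit that argument. For bounded $u$ we have $|\nabla_u^jP|\le C|u|^{4-j}$, $j\le4$. On bounded subsets of $H^2$, the map $N$ is Lipschitz in the $H^j$ norm for $j=0,1,2$. So \eqref{GP} is locally well posed in $H^2$, and it preserves the norm and the radial symmetry.

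With $\omega=1/(2R^2)$, the function
\begin{equation}
\Psi(t)=e^{i\gamma+i\omega t}Q_R\big[1-i\ep A(\Omega t)f_1(Q_R^2)\big]
\label{Psi}
\end{equation}
satisfies
\begin{equation}
\cL\Psi=e^{i\gamma+i\omega t}\big[-g_cQ_R^2+a(\Omega t)f_1(Q_R^2)\big]Q_R+O(\ep),
\label{LPsi}
\end{equation}
which equals $N(t,\Psi)+O(\ep)$ in $H^2$. Suppose that $\|\phi(t_0)-\Psi(t_0)\|_{H^2}=O(\sqrt\ep)$. By Gronwall's inequality, $\phi$ then exists for $|t-t_0|\le4$, and there
\begin{equation}
\|\phi(t)-\Psi(t)\|_{H^j}\le C\big(\|\phi(t_0)-\Psi(t_0)\|_{H^j}+\ep\big),\qquad j=1,2 .
\label{local}
\end{equation}

\subsection{Reduction to an energy estimate}

\begin{lemma}[after Weinstein \cite{W85}]\label{Lcoer}
There is $C_0=C_0(\cJ)$ with the following property. Let $u$ be radial, $\|u\|_2=1$, $R\in\cJ$, and let $d=\|u-e^{i\gamma}Q_R\|_{H^1}$ be small. Then $E(u)\le C_0d^2$, and there are $\gamma',R'$ with
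\[
|\gamma'-\gamma|+|R'-R|\le C_0d,\qquad \|u-e^{i\gamma'}Q_{R'}\|_{H^1}^2\le C_0E(u).
\]
\end{lemma}

\begin{proof}
The implicit function theorem gives $\gamma',R'$ such that $z=z_1+iz_2=e^{-i\gamma'}u-Q_{R'}$ has $z_1\perp\partial_RQ_{R'}$ and $z_2\perp Q_{R'}$. The normalization gives $\langle z_1,Q_{R'}\rangle=-\frac12\|z\|_2^2$ and
\[
E(u)=\langle L_+z_1,z_1\rangle+\langle L_-z_2,z_2\rangle+O(\|z\|_{H^1}^3),
\]
where $L_\pm=-\frac12\Delta+\frac1{2R'^2}-(2\pm1)g_cQ_{R'}^2$. It is known \cite{W85,Kwong} that $L_-\ge0$ with kernel spanned by $Q_{R'}$, that $L_+\ge0$ on $Q_{R'}^\perp$, and that $L_+$ has no radial kernel. Since $L_+\partial_RQ_{R'}=R'^{-3}Q_{R'}$, the only radial null direction of the form of $L_+$ on $Q_{R'}^\perp$ is $\partial_RQ_{R'}$. The essential spectra are positive, so both forms are coercive under the orthogonality conditions.
\end{proof}

\begin{proposition}\label{P}
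Fix $\cJ$ and $B\ge1$. Let $c$ be small and $\ep\le\ep_0(c)$. Let $\phi$ satisfy \eqref{init}, and let $T=mh\le T_\Omega$ with $m\ge1$ an integer. Suppose that for $l=0,\dots,m-1$ there are $\gamma_l$ (with $\gamma_0=0$) and $R_l\in\cJ$ such that
\begin{equation}
\|\phi(lh)-e^{i\gamma_l}Q_{R_l}\|_{H^1}\le B\ep,\qquad
\|\phi(lh)-e^{i\gamma_l}Q_{R_l}\|_{H^2}\le\sqrt\ep .
\label{hyp}
\end{equation}
Then $\phi(T)-e^{i\gamma_{m-1}}Q_{R_{m-1}}$ has norm at most $C\ep$ in $H^1$ and $C\kappa$ in $H^2$, and
\begin{equation}
E(\phi(T))+\ep^2U(R_{m-1})\le\ep^2\big[U(R_0)+Cc^2\big].
\label{main}
\end{equation}
Here $C$ may depend on $\cJ$ and $B$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T1}]
Put $B^2=1+C_0(2+\max_\cJ U-\min_\cJ U)$. Given $0<\delta\le1$, choose $c$ so small that $Cc\le\delta/2$ for the constants $C$ occurring here. Hypothesis \eqref{hyp} holds for $l=0$. If it holds for $l<m$, Proposition~\ref{P} and Lemma~\ref{Lcoer} give $\gamma_m,R_m$ with $|R_m-R_{m-1}|\le C\ep$ and
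\begin{equation}
\begin{aligned}
\|\phi(mh)-e^{i\gamma_m}Q_{R_m}\|_{H^1}^2&\le C_0\ep^2\big[U(R_0)-U(R_m)+\delta\big],\\
\|\phi(mh)-e^{i\gamma_m}Q_{R_m}\|_{H^2}&\le C\kappa .
\end{aligned}
\label{step}
\end{equation}
These bounds imply \eqref{hyp} for $l=m$. The induction therefore continues up to $T_\Omega$ as long as $R_m\in\cJ$.

Now take $\cJ=[R_-,R_+]$ and $2\delta<\min_\pm U(R_\pm)-U(R_0)$. By \eqref{step}, $U(R_m)\le U(R_0)+\delta$. A first $R_m$ outside $\cJ$ would lie within $C\ep$ of an endpoint, which contradicts this inequality. Estimate \eqref{local} covers the times between the $mh$.
\end{proof}

Secs.~\ref{ss2} to \ref{ss5} prove Proposition~\ref{P}. By \eqref{local}, the solution exists on
\[
\cI=[t_-,t_+]=[-2,T+2],\qquad |\cI|\le2T_\Omega .
\]

\subsection{Incoming and outgoing waves}
\label{ss2}

For $x$ in $\mathbb R$ or $\mathbb R^2$ we define the weight
\[
\rho(x)=\jx^{-2}+\sqrt\ep\,\jx^{-1}.
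\]
By \eqref{logT},
\begin{equation}
\int_{-T_\Omega^2}^{T_\Omega^2}\rho(y)\,dy\le C,\qquad \rho(T_\Omega^2)\le2T_\Omega^{-2}.
\label{rho}
\end{equation}
Let $|\nabla^kf|$ be the Euclidean norm of the tensor of $k$th derivatives. On $\cI\times\mathbb R^2$ we use the norms
\[
\|f\|_{X^j}=\sum_{l\le j}\Big(\|\nabla^lf\|_{L^\infty_tL^2_x}+\|\rho^{1/2}\nabla^lf\|_{L^2_{t,x}}\Big),\quad
\|f\|_{Y^j}=\sum_{l\le j}\|\rho^{-1/2}\nabla^lf\|_{L^2_{t,x}}.
\]
For radial $f$, a weight $\mathsf m$, and a small $\sigma\le1/2$ fixed in Sec.~\ref{ss3}, we use the analytic norms
\[
\|f\|_{\cA(\mathsf m)}=\sum_{k\ge0}\frac{\sigma^k}{k!}\sum_{j=0}^2\|\mathsf m\nabla^{k+j}f\|_2,
\qquad \cA=\cA(1),\quad \cA_\rho=\cA(1/\rho).
\]
They have the following properties.
\begin{itemize}
\item[(A1)] $\cA$ is an algebra, and $\|u_1u_2u_3\|_{\cA(\jx)}\le C\prod_l\|u_l\|_\cA$.
\item[(A2)] If $|\nabla^kb|\le k!(2\sigma)^{-k}\mathsf m$ for all $k$, then $\|bf\|_{\cA(\mathsf m')}\le C\|f\|_{\cA(\mathsf m\mathsf m')}$.
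\item[(A3)] $\|\jx^{1/2}\nabla^kf\|_\infty\le C_k\|f\|_\cA$. The part of $f$ with frequencies $|\xi|\ge L$ has $H^2$ norm at most $Ce^{-\sigma L}\|f\|_\cA$.
\end{itemize}
These follow from the Leibniz rule, Plancherel's theorem and the radial bound $|x||u|^2\le C\|u\|_2\|\nabla u\|_2$ \cite{Strauss}, applied to the radial functions $|\nabla^kf|$. For (A1), apply the radial bound on $|x|\ge1$ to the two factors that carry the fewest of the $j\le2$ extra derivatives. On $|x|\le1$ use $H^2\subset L^\infty$ and $H^1\subset L^4$.

Let $0\le\beta\le1$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $\beta_K$ be the Fourier multiplier $\beta(\xi/K)$. Let $\beta^*$ be smooth, supported in $[1/2,\infty)$, with $\int_{S^1}\beta^*(e\cdot e')\,de=1$ for unit vectors $e'$. Denote by $p_e$ the multiplier $(1-\beta(\xi/K))\beta^*(e\cdot\xi/|\xi|)$. With $\Theta(y)=(1+e^{-y})^{-1}$, set
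\[
\Pi_\pm=\int_{S^1}\Theta(\pm e\cdot x)\,p_e\,de .
\]
These operators select outgoing ($+$) and incoming ($-$) waves. They preserve radial symmetry, and $\beta_K+\Pi_++\Pi_-=1$.

Let $\varphi(\tau)=\pi^{-1/2}e^{-\tau^2}$ and $\mathsf k(\tau)=1_{\tau>0}-\int_{-\infty}^\tau\varphi$. Define
\begin{align*}
\lambda_0(\tau)&=K\varphi(K\tau)\beta_KS(\tau),\\
\lambda(\tau)&=-i\big[\mathsf k(K\tau)\beta_K+1_{\tau>0}\Pi_--1_{\tau<0}\Pi_+\big]S(\tau).
\end{align*}
We have $\partial_\tau[S(\tau)w(t-\tau)]=iS(\tau)(\cL w)(t-\tau)$. An integration by parts therefore gives, for $w$ compactly supported in time,
\begin{equation}
w=\lambda_0*w+\lambda*\cL w ,
\label{param}
\end{equation}
where $*$ is convolution in time.

\begin{lemma}\label{Llin}
Uniformly in $1\le K\le T_\Omega$ and $t_0\in\mathbb R$, and for $j=0,2$:
\begin{itemize}
\item[(a)] $\|\lambda(\tau)f\|_\cA\le C\rho(K\tau)\|f\|_{\cA_\rho}$;
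\item[(b)] $\|\lambda(\cdot-t_0)f\|_{X^j}\le C\|f\|_{H^j}$ and $\|\lambda*(1_\cI G)\|_{X^j}\le CK^{-1/2}\|G\|_{Y^j}$;
\item[(c)] $\big\|(1-\beta_K)\int_{t_-}^tS(t-t')G(t')\,dt'\big\|_{H^2}\le CK^{-1/2}\|G\|_{Y^2}$ for $t\in\cI$.
\end{itemize}
\end{lemma}

\begin{proof}
For the term of $\lambda$ containing $\beta_K$, the bounds follow from Young's inequality, since $\mathsf k$ decays rapidly and $\rho\le2$. For the other terms it suffices to treat one direction, say $e=(1,0)$. On the support of $p_e$ we have $\xi_1\ge|\xi|/2\ge K/2$ and $|\partial_{\xi_1}^lp_e|\le C_l\xi_1^{-l}$. Cauchy's estimate gives $|\Theta^{(l)}|\le Cl!\,\Theta$, and derivatives commute with all other factors. So it is enough to prove the estimates without derivatives.

(a) We take $\tau>0$, the other sign being symmetric, and we must show that
\[
\|\Theta(-x_1)\,p_eS(\tau)\,\rho\|_{L^2\to L^2}\le C\rho(K\tau).
\]
We may assume $K\tau\ge1$. At input points with $y_1\le-K\tau/8$ we have $\rho(y)\le C\rho(K\tau)$. At output points with $x_1\ge K\tau/8$ we have $\Theta(-x_1)\le e^{-K\tau/8}$. In the remaining region, $z=x_1-y_1\le K\tau/4$. After a Fourier transform in $x_2$, the kernel there has modulus
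\[
\frac1{2\pi}\Big|\int e^{iz\xi_1-i\tau\xi_1^2/2}p_e(\xi)\,d\xi_1\Big|\le C(|z|+K\tau)^{-3}.
\]
This follows from three integrations by parts, since $|z-\tau\xi_1|\ge(|z|+\tau\xi_1)/3$. The integral of this bound over $z$ is at most $C(K\tau)^{-2}$.

(b), (c) We use the one-dimensional smoothing estimates \cite{KPV}. For $S_1(t)=e^{it\partial_1^2/2}$, they are
\begin{gather*}
\big\||\partial_1|^{1/2}S_1(t)f\big\|_{L^\infty_{x_1}L^2_t}\le C\|f\|_2,\\
\Big\|\partial_1\int_{t'<t}S_1(t-t')G(t')\,dt'\Big\|_{L^\infty_{x_1}L^2_t}\le C\|G\|_{L^1_{x_1}L^2_t},
\end{gather*}
together with the dual of the first and the time reversal of the second. Fix $\xi_2$. By a dyadic decomposition, $p_e\xi_1^{-\theta}$ is convolution in $x_1$ with a function of $L^1$ norm at most $CK^{-\theta}$, for $\theta=\frac12,1$.

First restrict both the source and the observation region to $|x_1|\le T_\Omega^2$. By \eqref{rho} and the Cauchy-Schwarz inequality, the smoothing estimates give the claims with the weight $\rho(x_1)$. Plancherel's theorem in $x_2$ and $\rho(x)\le\rho(x_1)$ then give them with $\rho(x)$.

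On $|x_1|>T_\Omega^2$, \eqref{rho} gives
\[
\|G\|_{L^1_tL^2_x}\le CT_\Omega^{-1/2}\|G\|_{Y^0},\qquad
\|\rho^{1/2}f\|_{L^2_{t,x}}\le CT_\Omega^{-1/2}\|f\|_{L^\infty_tL^2_x}.
\]
With unitarity and Minkowski's inequality, these cover the remaining parts.
\end{proof}

\subsection{The analytic part of the solution}
\label{ss3}

We construct a function whose shifts by whole periods $kh$ are values of a holomorphic function of the shift. For this we complexify $\mathbb R^2$ to $\mathbb C^2$. The factor $i$ in \eqref{GP} acts as a real rotation matrix, $|u|^2$ becomes the bilinear square $u\cdot u$, and real-linear operators are extended complex-linearly. Thus $W=e^{i\vartheta}Q_R$ satisfies $W\cdot W=Q_R^2$ also for complex $\vartheta$.

The profile $Q$ is real analytic and exponentially decaying, with $|Q'|\le CQ$. For $r_0\ge2$, the function $Q/Q(r_0)$ solves the radial equation, with cubic coefficient $g_cQ(r_0)^2$ and bounded data at $r_0$. By Cauchy's existence theorem it extends, with a uniform bound, to a complex disc of uniform radius. Hence
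\[
|Q_R(x+y)/Q_R(x)-1|\le1/10
\]
for $x\in\mathbb R^2$, $R\in\cJ$ and $y\in\mathbb C^2$ with $|y|\le\sigma_0$, for some $\sigma_0>0$. We fix $\sigma$ much smaller than $\sigma_0$. Cauchy's estimates then turn bounds on this tube into the hypothesis of (A2). In particular, positive powers of $Q_R$ belong to $\cA_\rho$ and are Lipschitz in $R$ there, and \eqref{LPsi} holds in $\cA_\rho$.

The quantum-fluctuation term is not analytic at $u=0$. With $\mu=\ep^{15/16}$ we replace $|u|$ by $\ell(u\cdot u)$, where
\begin{equation}
\ell(n)=\frac{n+\mu^2/2}{\sqrt{n+\mu^2}}
=\sqrt n+\frac{\mu^4}{2\sqrt{n+\mu^2}\,\big(\sqrt{n+\mu^2}+\sqrt n\big)^2}.
\label{ell}
\end{equation}
Set
\[
N_\mu(t,u)=\big[g+q\,\ell(u\cdot u)+\chi\,u\cdot u\big](u\cdot u)u,\qquad N_\flat=N-N_\mu .
\]
If $\bar q=q_1=0$, then $N_\flat=0$.

\begin{lemma}\label{Lnon}
Let $W=e^{i\vartheta}Q_R$ with $R\in\cJ$ and $\operatorname{Im}\vartheta$ bounded. For every $M$ and $\ep\le\ep_0(M)$, the map $z\mapsto N_\mu(t,W+z)$ is holomorphic from the ball $\|z\|_\cA\le2M\ep$ to $\cA_\rho$. Its Lipschitz constant is bounded independently of $M$.
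\end{lemma}

\begin{proof}
Let $\nu=(Q_R^2+\mu^2)^{1/2}$. The functions $\nu$, $W/\nu$, $\mu/\nu$ and $\ell(Q_R^2)$ are bounded on the tube, uniformly in $\mu$. Put $z_*=\nu^{-2}(2W\cdot z+z\cdot z)$. Then $\ell((W+z)\cdot(W+z))=\ell(Q_R^2)+y(z)$, with
\[
y(z)=\nu\big[(1+z_*)^{1/2}-1\big]-\frac{\mu^2}{2\nu}\big[(1+z_*)^{-1/2}-1\big].
\]
For $\|z\|_\cA\le c'\mu$, (A1) and (A2) give $\|\nu z_*\|_\cA\le Cc'\mu$ and $\|z_*\|_\cA\le Cc'$. For a small fixed $c'$ the binomial series converge in $\cA$, and $\|y\|_\cA\le C\mu$. By Cauchy's estimate, $y$ has a bounded Lipschitz constant on the ball of half this radius. That ball contains $\|z\|_\cA\le2M\ep$, and $y(0)=0$.

Now $N_\mu(W+z)-N_\mu(W)$ is a polynomial in $(z,y)$ without constant term. Each monomial of degree one or two has a factor $W$ in its coefficient, and $|W|\le C\rho$ on the tube, so (A2) applies. By (A1), each monomial of higher degree is Lipschitz into $\cA(\jx)$ with constant $CM^2\ep^2$. Since $1/\rho\le\ep^{-1/2}\jx$, its Lipschitz constant into $\cA_\rho$ is at most $CM^2\ep^{3/2}\le1$.
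\end{proof}

For each integer $j$, take the time $lh$ nearest to $j$ among $0\le l<m$. Let $\Psi^{(j)}$ be the function \eqref{Psi} that equals $e^{i\gamma_l}Q_{R_l}$ at that time. Denote its width, frequency and phase by $R^{(j)}$, $\omega^{(j)}$ and $\vartheta^{(j)}(t)$. By \eqref{local}, $\Psi^{(j)}$ and $\Psi^{(j+1)}$ either coincide or are both within $C\ep$ of $\phi$ at time $j$. Summing over consecutive indices, we get
\begin{equation}
|R^{(j)}-R^{(j')}|+|e^{i\vartheta^{(j)}(t)}-e^{i\vartheta^{(j')}(t)}|\le C\ep\langle t-j\rangle^2,
\qquad j'=\lfloor t\rfloor .
\label{close}
\end{equation}
The entire function $\zeta=\varphi*1_{[0,1]}$ satisfies $\sum_j\zeta(t-j)=1$. For $t\in\mathbb R$ and complex $|s|<2$, define
\[
\Phi_s(t)=\sum_j\zeta(t+s-j)\,e^{is\omega^{(j)}}\Psi^{(j)}(t),\qquad
W_s(t)=e^{i\vartheta^{(j')}(t+s)}Q_R,
\]
where $j'=\lfloor t\rfloor$ and $R=R^{(j')}$. Note that $\Phi_{kh}(t)=\Phi_0(t+kh)$ for integer $k$.

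From \eqref{LPsi}, \eqref{close}, $\sum_j\zeta'(t+s-j)=0$ and the Gaussian decay of $\zeta$, we obtain in $\cA_\rho$
\[
\Phi_s=W_s+O(\ep),\qquad \cL\Phi_s=\big[-g_cQ_R^2+af_1(Q_R^2)\big]W_s+O(\ep).
\]
By \eqref{ell}, replacing $Q_R$ by $\ell(Q_R^2)$ in one factor of the quartic term costs $O(\mu^2Q_R^2)$ on the tube, and $\mu^2\le\ep$. Hence the map
\[
\mathcal F_s(t,z)=N_\mu(t,\Phi_s(t)+z)-\cL\Phi_s(t)
\]
satisfies $\|\mathcal F_s(t,0)\|_{\cA_\rho}\le C\ep$.

Let $w=1_\cI(\phi-\Phi_0)$. By \eqref{local}, \eqref{hyp} and \eqref{init},
\begin{equation}
\|w(t)\|_{H^1}\le C\ep,\qquad \|w(t)\|_{H^2}\le C\sqrt\ep,\qquad \|w(t_-)\|_{H^2}\le C\kappa .
\label{w}
\end{equation}
Let $\eta=\varphi*1_\cI$. We consider, in $L^\infty(\mathbb R;\cA)$, the equation
\begin{equation}
\tilde w_s(t)=(\lambda_0*w)(t+s)+\int\lambda(t-t')\,\eta(t'+s)\,\mathcal F_s(t',\tilde w_s(t'))\,dt' .
\label{fix}
\end{equation}
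The kernel $\lambda_0$ is Gaussian in time and has bounded spatial frequencies. So the first term is holomorphic in $s$, with norm at most $C_K\ep$. The function $\eta(\cdot+s)$ is bounded, with $L^1$ norm at most $CT_\Omega$, and \eqref{rho} gives
\[
\int\rho(K(t-t'))\,|\eta(t'+s)|\,dt'\le C/K .
\]
By Lemmas~\ref{Llin}(a) and \ref{Lnon}, for every large $K$ the right side of \eqref{fix} is a contraction on a ball of radius $M\ep$, with $M=M(K)$. The fixed point is holomorphic in $s$, as a uniform limit of iterates, and it is $\mathbb R^2$-valued for real $s$.

By periodicity, $\tilde w_0(\cdot+kh)$ solves \eqref{fix} with $s=kh$. By uniqueness, $\tp_s=\Phi_s+\tilde w_s$ therefore satisfies
\begin{equation}
\tp_{kh}(t)=\tp_0(t+kh),\qquad |kh|<2 .
\label{cov}
\end{equation}

For real $|s|\le1$ put $Z=\sum_{j+l\le5}|\partial_s^j\nabla^l(\tp_s-W_s)|$. Cauchy's estimate and (A3) give $\|Z\|_2+\|\jx^{1/2}Z\|_\infty\le CM\ep$. For small $\ep$ it follows that $Z\le\mu/2$ and
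\begin{equation}
|\partial_s^j\nabla^l\tp_s|\le C(Q_R+Z)\le C\rho^{1/2},\qquad j+l\le5,
\label{point}
\end{equation}
with $C$ independent of $K$.

It remains to bound the error of the regularization. Let $P_\flat$ satisfy $\nabla_uP_\flat=2N_\flat$ and $P_\flat(0)=0$. From \eqref{ell},
\[
|\nabla_u^jP_\flat|\le\frac{C\mu^4|u|^{4-j}}{(|u|+\mu)^3}\quad(j\le4),\qquad
|\nabla_u^5P_\flat|\le\frac{C\mu^4}{(|u|+\mu)^4},
\]
where the last bound is the local Lipschitz constant of $\nabla_u^4P_\flat$. The quantity $|\tp_s|+\mu$ is comparable with $Q_R+\mu$. By the chain rule, the derivatives of $N_\flat(\tp_s)$ in $(s,x)$ up to order four are bounded by
\[
C\mu^4\min(1,Q_R/\mu)^3+C\mu Z^3 .
\]
After multiplication by $\rho^{-1/2}$, this has $L^2$ norm at most $C\mu^4\log^2\mu+CM^3\mu\ep^{11/4}$. Likewise, the derivatives of $P_\flat(\tp_s)$ up to order five are bounded by $C\mu^4Q_R+C\mu Z^4$. Since $15/4$ and $59/16$ exceed $11/3$, for small $\ep$ we have
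\begin{equation}
\begin{aligned}
\|\rho^{-1/2}\partial_s^j\nabla^lN_\flat(\tp_s)\|_2&\le\ep^{11/3}&&(j+l\le4),\\
\|\partial_s^jP_\flat(\tp_s)\|_1&\le\ep^{11/3}&&(j\le5).
\end{aligned}
\label{flat}
\end{equation}

\subsection{The remainder}
\label{ss4}

Write $\tp=\tp_0$ and $r=\phi-\tp$ on $\cI$. The next bound is an integral over the whole interval $\cI$, and it does not grow with $T$.

\begin{lemma}\label{Lrem}
For a large fixed $K$,
\[
\sup_\cI\|w\|_{H^2}+\|r\|_{X^2}+\|\rho^{1/2}\partial_tr\|_{L^2(\cI\times\mathbb R^2)}\le C\kappa .
\]
\end{lemma}

\begin{proof}
Put $D=\sup_\cI\|w\|_{H^2}$, $\tilde{\mathcal F}(t)=\mathcal F_0(t,\tilde w_0(t))$ and $G=N(\phi)-N_\mu(\tp)$. Then $\|\tilde{\mathcal F}\|_\cA\le CM\ep$, and $\cL w=\tilde{\mathcal F}+G$ inside $\cI$. Subtracting \eqref{fix} from \eqref{param} gives
\[
r=\lambda*\mathcal G,\qquad \mathcal G=1_\cI G+\mathcal B,
\]
where
\[
\mathcal B=(1_\cI-\eta)\tilde{\mathcal F}+iw(t_-)\delta_{t_-}-iw(t_+)\delta_{t_+}.
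\]
The function $1_\cI-\eta$ is bounded in $L^1\cap L^2$. So $\mathcal B$ is an $H^2$-valued measure of total variation at most $C(D+M\ep)$.

By \eqref{w}, \eqref{point} and the radial bound, $|\phi|+|r|\le C\rho^{1/2}$. Hence, for $l\le2$,
\[
|\nabla^l(N(\phi)-N(\tp))|\le C\rho\big(|r|+|\nabla r|+|\nabla^2r|\big)+C\rho^{1/2}|\nabla r|^2 .
\]
An integration by parts gives
\[
\|\nabla r\|_4^2\le C\big\||r||\nabla^2r|\big\|_2\le C\|\rho^{1/2}\nabla^2r\|_2 .
\]
The term $N_\flat(\tp)$ occurs only when $T_\Omega=\ep^{-5}$, and by \eqref{flat} its $Y^2$ norm is then at most $C\ep^{11/3-5/2}\le\ep$. Thus $\|G\|_{Y^2}\le C\|r\|_{X^2}+\ep$, with $C$ independent of $K$. Lemma~\ref{Llin}(b) yields
\[
\|r\|_{X^2}\le CK^{-1/2}\|r\|_{X^2}+C(D+M\ep).
\]
The left side is finite because $\cI$ is bounded. We now fix $K$ large, and with it $M$, and obtain
\begin{equation}
\|r\|_{X^2}+\|G\|_{Y^2}\le C(D+\ep).
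\label{rD}
\end{equation}

To bound $D$, let $L=\sigma^{-1}\log T_\Omega$. By \eqref{w} and \eqref{logT}, $\|\beta_Lw\|_{H^2}\le CL\ep\le C\kappa$. For $(1-\beta_L)w$ we use Duhamel's formula from $t_-$, with (A3) for $\tilde{\mathcal F}$ and Lemma~\ref{Llin}(c), at frequency $L$, for $G$. This gives
\[
D\le C\kappa+C|\cI|e^{-\sigma L}\ep+CL^{-1/2}(D+\ep).
\]
Since $|\cI|e^{-\sigma L}\le2$ and $L\to\infty$ as $\ep\to0$, we conclude that $D\le C\kappa$.

Finally, $\lambda$ jumps by $-i$ at $\tau=0$, so inside $\cI$
\[
\partial_tr=-i\mathcal G+\tfrac i2\lambda*\Delta\mathcal G+i\lambda_0*\mathcal G .
\]
The first term is bounded by \eqref{rD} and the $L^2$ bound on $1_\cI-\eta$, the second by Lemma~\ref{Llin}(b), and the third by Young's inequality.
\end{proof}

The $H^1$ bound in Proposition~\ref{P} follows from \eqref{local}. The solitons $W_0(T)$ and $e^{i\gamma_{m-1}}Q_{R_{m-1}}$ are then $C\ep$-close in $H^1$, and hence in $H^2$. So Lemma~\ref{Lrem} gives the $H^2$ bound. It remains to prove \eqref{main}.

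\subsection{An almost conserved energy}
\label{ss5}

Fix an odd $2\pi$-periodic function of Gevrey order $3/2$ that equals $\theta$ near $\theta=0$. Write it as $\sum_{k\in\mathbb Z}d_k\sin k\theta$, with $d_{-k}=-d_k$. Then $|d_k|\le Ce^{-\sqrt{|k|}}$. Moreover, $\sum_kd_kk^j$ equals $1$ for $j=1$ and $0$ for all other integers $j\ge0$. Define
\[
\cD y=h^{-1}\sum_{|kh|\le1/2}d_k\,y(kh).
\]

\begin{lemma}\label{Ldiff}
Let $y$ take values in a Banach space.
\begin{itemize}
\item[(a)] If $\|y(kh)\|\le|kh|^j$ for $|kh|\le1/2$, then $\|\cD y\|\le C_jh^{j-1}$.
\item[(b)] If $y$ is holomorphic with $\|y\|\le1$ on $|s|<1$, then $\|\cD y-y'(0)\|\le Ce^{-c_0\sqrt\Omega}$, where $c_0>0$ is an absolute constant.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the decay of $d_k$. For (b), expand $y$ in its Taylor series, whose coefficients have norm at most $1$, and put $j_0=\frac14h^{-1/2}$. The terms of degree above $j_0$ contribute at most $Ch^{-1}2^{-j_0}$. For a degree $j\le j_0$, the only error comes from the omitted indices $|kh|>1/2$. There $|kh|^j\le e^{2j_0\sqrt{|kh|}}=e^{\sqrt{|k|}/2}$. These degrees therefore contribute at most $Cj_0h^{-1}\sum_{k>1/(2h)}e^{-\sqrt k/2}$.
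\end{proof}

Let $H(t,u)=\frac12\|\nabla u\|_2^2+\int P(t,u)$. We define an action and an energy by
\begin{gather*}
\cS(t,\tau)=\int_t^{t+\tau}\big[H(t',\phi)-\langle i\partial_t\phi,\phi\rangle\big]dt'
+\langle i\phi(t+\tau),\phi(t)\rangle,\\
\cE(t)=\cD\,\cS(t,\cdot).
\end{gather*}

\begin{lemma}\label{Lcons}
If $c\le c_0/2$, then $|\cE(T)-\cE(0)|\le Cc^2\ep^2$.
\end{lemma}

\begin{proof}
By \eqref{GP}, the integrand in $\cS$ equals $\int P(\phi)-\langle N(\phi),\phi\rangle$. When the last term of $\cS$ is differentiated in $t$, the Laplacians cancel. Using the periodicity of $P$, we find
\[
\partial_t\cS(t,kh)=\int\cR\big(\phi(t),\phi(t+kh)\big)\,dx ,
\]
where
\begin{align}
\cR(u,u')&=P(u')-P(u)-\big(N(u')+N(u)\big)\cdot(u'-u)\notag\\
&=\int_0^1(\tfrac12-\theta)\,\nabla_u^2P\big(u+\theta(u'-u)\big)[u'-u,u'-u]\,d\theta .
\label{trap}
\end{align}
We insert $\phi=\tp+r$ and expand $\cE(T)-\cE(0)$ in $r$, with a remainder of second order.

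\emph{Order zero.} By \eqref{cov}, this term is $\int_0^T\cD y\,dt$, with $y(s)=\int\cR(\tp_0,\tp_s)\,dx$ and $y'(0)=0$. The part of $y$ due to $N_\mu$ equals
\[
\int\Big[2\int_0^sN_\mu(\tp_{s'})\cdot\partial_{s'}\tp_{s'}\,ds'
-\big(N_\mu(\tp_s)+N_\mu(\tp_0)\big)\cdot(\tp_s-\tp_0)\Big]dx ,
\]
which is holomorphic and bounded for $|s|<1$. By \eqref{flat}, the part due to $N_\flat$ is a polynomial of degree four with bounded coefficients, plus $O(\ep^{11/3}|s|^5)$. Lemma~\ref{Ldiff} bounds the contribution by
\[
CT_\Omega e^{-c_0\sqrt\Omega}+C\ep^{-5}\ep^{11/3}\ep^4=o(\ep^2).
\]

\emph{Order one.} The derivative of $\cR(\tp_0,\tp_s)$ in its first argument is
\[
\Xi_s=N(\tp_s)-N(\tp_0)-\nabla_uN(\tp_0)(\tp_s-\tp_0),\qquad \|\Xi_s\|_2\le Cs^2 .
\]
Since $\cR$ is antisymmetric, the linear term is
\[
h^{-1}\sum_{|kh|\le1/2}d_k\int_0^T\big[\langle\Xi_{kh},r\rangle(t)-\langle\Xi_{-kh},r\rangle(t+kh)\big]dt .
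\]
We shift the time in the second integral, at a cost $C\kappa|kh|^3$. The sum becomes $2\int_0^T\langle\cD\Xi,r\rangle\,dt+O(\kappa\ep^2)$. In $L^2$, $\Xi_s$ is a bounded holomorphic function, plus an error $O(\ep^{11/3}s^4)$ if $N_\flat\ne0$. The linear term is therefore at most
\[
C\kappa\big(T_\Omega e^{-c_0\sqrt\Omega}+\ep^{-5}\ep^{11/3}\ep^3+\ep^2\big)=O(\ep^{13/6}).
\]

\emph{Remainder.} Write $r_k=r(t+kh)$. By \eqref{cov} and \eqref{point}, $|\tp(t+kh)-\tp(t)|\le C|kh|\rho^{1/2}$, and $|\tp|+|r|\le C\rho^{1/2}$. We differentiate the integral form in \eqref{trap} twice in the direction $(r,r_k)$ and use $|\nabla_u^jP|\le C|u|^{4-j}$. This bounds the remainder pointwise by
\[
C\rho\,|r_k-r|^2+C(kh)^2\rho\,\big(|r|^2+|r_k|^2\big).
\]
By Lemma~\ref{Lrem}, the integral of this over $[0,T]\times\mathbb R^2$ is at most $C(kh)^2\kappa^2$. By Lemma~\ref{Ldiff}(a), the sum over $k$ is at most $Ch\kappa^2\le Cc^2\ep^2$.
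\end{proof}

\begin{lemma}\label{Leval}
Let $t_0\in h\mathbb Z$, $R\in\cJ$ and $\|\phi(t_0)-e^{i\gamma}Q_R\|_{H^2}=O(\kappa)$. Then
\[
\cE(t_0)=E(\phi(t_0))+\ep^2U(R)+O(c^2\ep^2).
\]
\end{lemma}

\begin{proof}
We may assume that $t_0=\gamma=0$. Put
\[
n=|\phi|^2,\qquad \alpha=\ep A(\Omega t)f_1(n),\qquad v=e^{i\alpha}\phi,\qquad y=e^{-i\omega t}v .
\]
Then $v=\phi$ at all times $kh$, and
\[
i\partial_tv=e^{i\alpha}\big[-\tfrac12\Delta-g_cn+\ep^2f_0(n)-\ep Af_1'(n)\partial_tn\big]\phi .
\]
Together with \eqref{local}, this gives for $|t|\le1$
\begin{equation}
\|y-Q_R\|_{H^2}+\|\partial_ty\|_2\le C\kappa .
\label{y}
\end{equation}

We have $\langle i\partial_t\phi,\phi\rangle=\langle i\partial_tv,v\rangle+\int n\,\partial_t\alpha$ and
\[
n\,\partial_t\alpha-aF_1(n)=\partial_t\big[\ep A\,(nf_1(n)-F_1(n))\big].
\]
The last bracket vanishes at the times $kh$. So for $\tau=kh$,
\begin{align*}
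\cS(0,\tau)={}&\int_0^\tau\big[E(v)-\ep A\,\Gamma(v)\big]dt-\Sigma\\
&+\ep^2\int_0^\tau\!\!\int\Big[F_0(n)+\frac{A^2}2\,n|\nabla f_1(n)|^2\Big]dx\,dt,
\end{align*}
where
\[
\Gamma(v)=-\int f_1(|v|^2)\operatorname{Im}(\bar v\Delta v),\qquad
\Sigma=\int_0^\tau\langle i\partial_tv,v\rangle\,dt-\langle iv(\tau),v(0)\rangle .
\]
We evaluate the four terms for $|\tau|\le1/2$.

The functional $E+\omega\|\cdot\|_2^2$ is critical at $Q_R$, and $\|y\|_2=1$. So \eqref{y} gives $|\frac d{dt}E(y)|\le C\kappa^2$, and
\[
\int_0^\tau E(v)\,dt=\tau E(\phi(0))+O(\kappa^2\tau^2).
\]
On bounded sets of $H^2$, $\Gamma$ is Lipschitz in the $L^2$ norm, as one sees by moving the Laplacian off the difference. Since $\Gamma(v)=\Gamma(y)$ and $A$ has mean zero, the term with $\Gamma$ is $O(\ep\kappa\tau^2)$. By \eqref{U} and \eqref{y}, the double integral contributes $\ep^2\tau U(R)+O(\ep^2\kappa|\tau|)$.

For $\Sigma$, let $b=\langle iy(\tau),y(0)\rangle=O(\kappa|\tau|)$. Then
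\[
\Sigma=-\omega\tau+\int_0^\tau\langle i\partial_ty,y\rangle\,dt-b\cos\omega\tau+\langle y(\tau),y(0)\rangle\sin\omega\tau .
\]
The integral equals $b+O(\kappa^2\tau^2)$. Also $\langle y(\tau),y(0)\rangle=1-\frac12\|y(\tau)-y(0)\|_2^2=1+O(\kappa^2\tau^2)$. Altogether,
\[
\cS(0,\tau)=\tau\big[E(\phi(0))+\ep^2U(R)\big]+\omega\tau-\sin\omega\tau
+O\big(\ep^2\kappa|\tau|+\kappa^2\tau^2+\kappa|\tau|^3\big).
\]
Lemma~\ref{Ldiff} gives the claim, with an error $O(\ep^2\kappa+\ep\kappa^2+e^{-c_0\sqrt\Omega})$.
\end{proof}

We apply Lemma~\ref{Leval} at $t_0=0$ and $t_0=T$, and combine it with Lemma~\ref{Lcons}. Since $E(\phi(0))\le C_0c^2\ep^2$ by Lemma~\ref{Lcoer}, we obtain \eqref{main}. This proves Proposition~\ref{P}, and with it Theorem~\ref{T1}.

\subsection{Escape from a non-critical width}

\begin{proof}[Proof of Theorem~\ref{T2}]
Run the induction \eqref{step} with $\cJ=[R_0/2,2R_0]$, a small $\delta$, and $c\le\delta$. The constants $C$ do not depend on $\delta$. Suppose that $|R_l-R_0|\le\delta$ for all $l\le m$. Define $v$ and $y$ on $[mh,(m+1)h]$ as in Lemma~\ref{Leval}, with $R=R_m$. By \eqref{y} and interpolation, $y$ varies in $H^1$ by at most $C\kappa\sqrt h\le Cc\ep$ on this interval. With \eqref{step}, this gives
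\[
\|y-Q_R\|_{H^1}\le C\sqrt\delta\,\ep .
\]

Let $\psi(x)=\ep^{-2}\psi_0(\ep x)$, where $\psi_0$ is smooth, compactly supported and equal to $|x|^2/2$ for $|x|\le1$. Put
\[
\mathbf j(u)=\operatorname{Im}(\bar u\nabla u),\qquad
\mathcal V=\int\nabla\psi\cdot\mathbf j(\phi),\qquad \pi_j(n)=nf_j(n)-F_j(n).
\]
Since $\mathbf j(Q_R)=0$ and $|\nabla\psi|\le C\min(|x|,1/\ep)$, we have $|\mathcal V(mh)|\le C\ep$. The virial identity reads
\[
\dot{\mathcal V}=\mathcal W(\phi)+\int\Delta\psi\,\big[\ep^2\pi_0(n)+a\,\pi_1(n)\big],
\]
where
\[
\mathcal W(u)=\int\Big[\operatorname{Re}\nabla^2\psi(\nabla\bar u,\nabla u)-\tfrac14|u|^2\Delta^2\psi-\tfrac12g_c|u|^4\Delta\psi\Big].
\]

We integrate over the period. In the term with $a$ we integrate by parts in time, using $\partial_tn=-\operatorname{div}\mathbf j(\phi)$ and $\mathbf j(\phi)=\mathbf j(v)-\ep An\nabla f_1(n)$. Substituting $\phi=e^{-i\alpha}v$ in $\mathcal W$ as well, we find that the integrand becomes
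\begin{align*}
&\mathcal W(v)-\ep A\int\big[2\nabla^2\psi\,\nabla f_1+\nabla(\Delta\psi\,nf_1')\big]\cdot\mathbf j(v)\\
&\quad+\ep^2\int\Big[\Delta\psi\,\pi_0+A^2n\big(\nabla^2\psi(\nabla f_1,\nabla f_1)+\nabla(\Delta\psi\,nf_1')\cdot\nabla f_1\big)\Big].
\end{align*}
The first term differs from $2E(v)$ by an integral over $|x|\ge1/\ep$, where $Q_R$ is exponentially small. It is therefore $O(\delta\ep^2)$. The second term is $O(\sqrt\delta\,\ep^2)$. Up to $o(\ep^2)$, the mean of the third term is $\ep^2$ times
\[
\int\Big[2\pi_0+\overline{A^2}\,n\big(|\nabla f_1|^2+2\nabla(nf_1')\cdot\nabla f_1\big)\Big]_{n=Q_R^2}dx=-RU'(R),
\]
as one checks by differentiating \eqref{U} under dilations. Hence
\[
\mathcal V((m+1)h)-\mathcal V(mh)=-h\ep^2\big[R_0U'(R_0)+O(\sqrt\delta)\big].
\]
For small $\delta$ these increments have a fixed sign and modulus at least $\frac12h\ep^2R_0|U'(R_0)|$. The bound $|\mathcal V(lh)|\le C\ep$ for $l\le m$ then forces $mh\le C/\ep$. So $|R_m-R_0|$ exceeds $\delta$ within a time $C\Omega$. At the first such step it is at most $\delta+C\ep$, and \eqref{step} completes the proof.
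\end{proof}

\section{Conclusion}
\label{sec4}

We have proved that the 2D trapless GP equation with rapidly modulated two-body, quantum-fluctuation and three-body terms has long-lived self-bound states near the Townes threshold. The potential \eqref{U2} takes the place of the Gaussian potential of \cite{SPM}. Each of its wells confines the condensate, and only its critical points can be held as widths. The modulation of any one coupling suffices, even when all mean interactions are attractive. It replaces collapse within a time $O(\Omega)$ by confinement for at least $e^{c\sqrt\Omega}$, or $\Omega^5$ in the presence of quantum fluctuations.

The results concern radial states, as in \cite{SPM}, and the regime \eqref{coup}. We do not claim confinement for all time, which the slow leakage observed in \cite{Itin} makes unlikely, and we do not prove that the lifetimes are optimal. The power $\Omega^5$ comes from the regularization of $|\phi|^3\phi$ near zero density. Non-radial perturbations and couplings far from the Townes threshold are not covered.

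\end{document}
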